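# Short proofs of the embedding, center and Levi theorems for quadratic Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumer proved that every finitely presented graded Lie algebra embeds into a quadratic one, using nested inductions of HNN-extensions. We write down the quadratic algebra and the embedding in one step, and verify the embedding with the Leibniz rule. We also give elementary proofs of his theorems on the center of a Koszul Lie algebra and on the Levi decomposition of a Bloch–Kato Lie algebra. Our proof of the former shows more: the center of every Koszul Lie algebra lies in degree one.

## 1. Introduction

Let $k$ be any field. A *graded* Lie algebra is a Lie algebra $L=\bigoplus_{n\ge1}L_n$ over $k$ with $[L_m,L_n]\subseteq L_{m+n}$ and all $L_n$ finite-dimensional. Write $F(V)$ for the free Lie algebra on $V$, and $\langle X\rangle$ for the subalgebra generated by $X$. A graded Lie algebra $L$ is

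- *standard* if $L=\langle L_1\rangle$;
- *quadratic* if $L=F(V)/(R)$, with $V$ finite-dimensional of degree $1$ and $R\subseteq F(V)_2=\Lambda^2V$;
- *Koszul* if its cohomology $H^{p,q}(L,k)$ vanishes whenever the cohomological degree $p$ differs from the internal degree $q$;
- *Bloch–Kato* if $L$ and all its standard subalgebras are quadratic.

We prove the following three theorems. The first is the principal one.

**Theorem 1.** *Let $L$ be a finitely presented graded Lie algebra, with generators and relations of degree at most $d$. Then $L$ embeds, preserving degrees, into a quadratic Lie algebra with $2+\sum_{n\le d}n\dim L_n$ generators.*

**Theorem 2.** *The center $Z$ of a Koszul Lie algebra $L$ lies in $L_1$. Moreover, $\dim Z\le\operatorname{cd}L$ and $\dim H^\bullet(L,k)\ge2^{\dim Z}$.*

**Theorem 3.** *Let $L$ be a Bloch–Kato Lie algebra with center $Z$. Then $Z\subseteq L_1$ and $L=M\times Z$, where $M$ is Bloch–Kato and $[I,J]\ne0$ for all nonzero ideals $I,J$ of $M$, graded or not. In particular, $M$ is essentially simple: any two nonzero ideals have nonzero intersection. Moreover, $\dim H^\bullet(L,k)\ge2^{\dim Z}$.*

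Here $M=0$ if $L$ is abelian.

### Previous results and what is new

The best previous results and proofs that I know are due to Blumer [1], who works in characteristic different from $2$. All comparisons and labels refer to the arXiv version of [1].

**Embedding.** Theorem 1, without the count of generators, is [1, Theorem A]. That proof uses one induction of HNN-extensions to lower the degrees of the generators. A second induction removes the relations of top degree one at a time, and calls the first at each step. Injectivity rests on the embedding theorem of Lichtman and Shirvani [7]. Our proof uses neither these inductions nor HNN-extensions. The embedding is given by a formula, and it is injective because its composite with an evident homomorphism is $x\mapsto x\otimes1$.

**Center.** Theorem B of [1] says that the center of a Koszul Lie algebra of cohomological dimension $n$ has dimension at most $n$ and lies in odd degrees less than $n/2+1$. The proof uses a divisibility theorem of Bøgvad [3], Fröberg's formula, and Weigel's eigenvalues [9]. Blumer remarks that the center is not known to lie in degree $1$. Theorem 2 proves that it does, by a short calculation with cochains. This implies Theorem B. It also extends the toral rank inequality [1, Corollary A] to all Koszul Lie algebras.

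**Levi decomposition.** Theorem 3 contains [1, Theorem C and Corollary A]. The proof there uses the subalgebra theorem for HNN-extensions [7] and the structure theory of Lie algebras of finite depth [4]. Ours uses only the Poincaré–Birkhoff–Witt theorem (PBW).

Sections 2, 3 and 4 prove the three theorems. Section 5 treats the remaining headline result, [1, Theorem D], which needs an extra hypothesis on $k$. No result from the reference list is used in any proof.

## 2. Proof of Theorem 1

The idea is to write each element of degree $n$ as an $(n-1)$-st derivative of a new generator. We use two variables, so that the two entries of a bracket can be differentiated independently.

**The quadratic algebra.** Let $O$ be the divided power algebra in two variables, with basis $u^{(i)}v^{(j)}$ for $i,j\ge0$. In characteristic $0$ this is $k[u,v]$, with $u^{(i)}v^{(j)}=u^iv^j/(i!\,j!)$. In general it is the $\mathbb Z$-span of these elements of $\mathbb Q[u,v]$, tensored with $k$. The commuting derivations $s=\partial/\partial u$ and $t=\partial/\partial v$ lower $i$ and $j$, respectively, by one, where $u^{(-1)}=v^{(-1)}=0$. Form the Lie algebra
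$$W=(L\otimes O)\rtimes(ks\oplus kt),\qquad [x\otimes a,\,y\otimes b]=[x,y]\otimes ab,$$
with $s,t$ acting on the factor $O$.

Let $V\subseteq W$ be spanned by $s$, $t$ and the elements
$$x_{i,j}=x\otimes u^{(i)}v^{(j)}\qquad(x\in L_n,\quad n\le d,\quad i+j=n-1).$$
Then $\dim V=2+\sum_{n\le d}n\dim L_n$. Place $V$ in degree $1$, let $R$ be the kernel of the bracket $\Lambda^2V\to W$, and put
$$Q=F(V)/(R).$$
This is a quadratic Lie algebra, and the inclusion $V\subseteq W$ extends to a homomorphism $\pi:Q\to W$.

Write $S=\operatorname{ad}s$ and $T=\operatorname{ad}t$. Let $x\in L_m$ and $y\in L_n$, with $m,n\le d$. The following quadratic identities among elements of $V$ hold in $W$ by inspection, and therefore hold in $Q$:
$$[s,t]=0,\qquad Tx_{m-1,0}=0,\qquad Sy_{0,n-1}=0,\tag{1}$$
$$Sx_{i+1,j}=Tx_{i,j+1}\qquad(i+j=m-2),\tag{2}$$
$$S\,[x,y]_{m,n-1}=[x_{m-1,0},\,y_{0,n-1}]\qquad(m+n\le d).\tag{3}$$

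**The embedding.** For $x\in L_m$ with $m\le d$, define
$$f(x)=S^iT^jx_{i,j}\in Q_m\qquad(i+j=m-1).$$
This is linear in $x$. Since $S$ and $T$ commute, (2) shows that it does not depend on the choice of $(i,j)$. For $y\in L_n$ with $m+n\le d$, we get
$$
\begin{aligned}
f([x,y])&=S^{m}T^{n-1}[x,y]_{m,n-1}\\
&=S^{m-1}T^{n-1}[x_{m-1,0},\,y_{0,n-1}]&&\text{by (3)}\\
&=[S^{m-1}x_{m-1,0},\,T^{n-1}y_{0,n-1}]&&\text{by (1) and the Leibniz rule}\\
&=[f(x),f(y)].
\end{aligned}
$$
So $f$ respects all brackets of total degree at most $d$. The images of the generators of $L$ therefore satisfy the defining relations of $L$, and $f$ extends to a degree-preserving homomorphism $L\to Q$.

Finally, $\pi f(x)=x\otimes1$ on the generators of $L$, and hence on all of $L$. Thus $f$ is injective. ∎

*Credit.* The algebra $W$ is a version of the wreath product of $L$ with a two-dimensional abelian Lie algebra; see [8]. Adjoining commuting derivations so that a few relations imply many is in the spirit of Baumslag's embedding theorem for metabelian Lie algebras [2].

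## 3. Proof of Theorem 2

The bigraded cohomology of $L$ is computed by the Chevalley–Eilenberg complex $C=\Lambda\big(\bigoplus_nL_n^*\big)$, with differential $\mathrm d$. The part of $C$ in which the two degrees agree is $\Lambda(L_1^*)$. Since $L$ is Koszul, every cocycle is therefore cohomologous to an element of $\Lambda(L_1^*)$.

The center is graded. Suppose that it contains an element $z\ne0$ of degree $m\ge2$. Let $\iota$ be contraction with $z$, an odd derivation of $C$. We have $\iota^2=0$, and $\iota$ vanishes on $\Lambda(L_1^*)$. Since $z$ is central, Cartan's formula reads $\mathrm d\iota+\iota\mathrm d=0$. Hence $B=\ker\iota$ is a subalgebra stable under $\mathrm d$.

Choose $\xi\in L_m^*$ with $\xi(z)=1$, and put $e=\mathrm d\xi$. Then $\iota e=-\mathrm d1=0$, so $e\in B$. The element $e$ is nilpotent, being a finite sum of exterior monomials of degree $2$. As $1\notin\mathrm dB$, there is an $r\ge0$ such that
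$$e^r\notin\mathrm dB,\qquad e^{r+1}=\mathrm d\beta\ \text{ for some }\beta\in B.$$
Now $\xi e^r-\beta$ is a cocycle, so
$$\xi e^r-\beta=\alpha+\mathrm d\gamma\qquad\text{with }\alpha\in\Lambda(L_1^*),\ \gamma\in C.$$
Applying $\iota$ gives $e^r=-\mathrm d(\iota\gamma)\in\mathrm dB$, a contradiction. Thus $Z\subseteq L_1$.

The remaining assertions follow from the next observation. ∎

**Lemma 4.** *If the center $Z$ of a graded Lie algebra $L$ lies in $L_1$, then $L=M\times Z$ for a centerless graded ideal $M$. Moreover, $\dim Z\le\operatorname{cd}L$ and $\dim H^\bullet(L,k)\ge2^{\dim Z}$.*

*Proof.* Let $M$ be the sum of $L_{\ge2}$ and a complement of $Z$ in $L_1$. Then $L=M\times Z$, and the center of $M$ lies in $M\cap Z=0$. Since $Z$ is a retract of $L$, its cohomology $\Lambda(Z^*)$ embeds in $H^\bullet(L,k)$. This gives both inequalities. ∎

*Credit.* The cochain calculation is the Gysin sequence of $L\to L/kz$, written out. It is related to Hasegawa's theorem that formal nilmanifolds are tori [5].

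## 4. Proof of Theorem 3

Let $U$ be the enveloping algebra of $L$, and let $A$ be a graded subalgebra of $L$. We use PBW in the following form. The left module $U/UA$ has a basis consisting of the ordered monomials in a homogeneous basis of a complement of $A$. In particular, $L\cap UA=A$.

Taking the monomials of greatest length assigns to each nonzero $w\in U/UA$ a nonzero *leading form* $\sigma(w)$ in the polynomial ring $\operatorname{Sym}(L/A)$. Put $\sigma(0)=0$. For $x\in L\setminus A$ we have $\sigma(xw)=\bar x\,\sigma(w)$, where $\bar x$ is the class of $x$ in $L/A$.

**Lemma 5.** *Let $L$ be quadratic, with $L_1=H\oplus kt$. Put*
$$M=\langle H\rangle,\qquad A_1=\{a\in H:[t,a]\in M\},\qquad A=\langle A_1\rangle\subseteq M.$$
*If $x,y\in L$ are homogeneous of different degrees, $x\notin M$ and $[x,y]\in M$, then $y\in A$.*

*Proof.* Define a derivation $\partial:L\to U/UA$ of degree $-1$ by
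$$\partial t=1,\qquad\partial H=0,\qquad\partial[p,q]=p\,\partial q-q\,\partial p.$$
It is well defined. Indeed, each quadratic relation has the form $[t,a]-c$ with $a\in H$ and $c\in F(H)_2$. Then $a\in A_1$, so $\partial$ sends the relation to $-a\cdot1=0$.

We claim that $\ker\partial=M$. Clearly $\partial M=0$. For $a\in A_1$ we have $at=ta-[t,a]\in UM$, so $w\mapsto wt$ defines a module map $U/UA\to U/UM$. The derivations $p\mapsto(\partial p)t$ and $p\mapsto p+UM$ from $L$ to $U/UM$ agree on $L_1$, and hence everywhere. So $\partial p=0$ implies $p\in L\cap UM=M$.

The hypotheses now give $\partial x\ne0$ and $x\,\partial y=y\,\partial x$. Suppose that $y\notin A$. Then $\bar x,\bar y$ are nonzero and of different degrees, so they are linearly independent in $L/A$. Taking leading forms gives
$$\bar x\,\sigma(\partial y)=\bar y\,\sigma(\partial x).$$
Hence $\bar x$ divides the nonzero polynomial $\sigma(\partial x)$. This is impossible, because $\sigma(\partial x)$ has internal degree $\deg x-1$. ∎

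A *hull* of a graded subspace $X\subseteq L$ is a standard subalgebra that is minimal among those containing $X$. Hulls need not be unique. Every standard subalgebra containing $X$ contains a hull of $X$.

**Lemma 6.** *Let $L$ be Bloch–Kato.*

*(a) Let $N$ be a hull of a graded subspace $X\subseteq L_{\ge2}$. If $t\in L_1$ and $[t,X]\subseteq N$, then $[t,N]\subseteq N$. In particular, if $X$ is an ideal of $L$, so is $N$.*

*(b) Let $I\subseteq L_{\ge2}$ and $K$ be commuting graded ideals, and let $H$ be a hyperplane of $L_1$. Then $\langle H\rangle$ contains $I$ or $K$.*

*Proof.* (a) We may assume $t\notin N$. Apply Lemma 5 to the quadratic algebra $\langle N_1,t\rangle$, with $H=N_1$ and $x=t$. It gives $X\subseteq A\subseteq N$. By minimality $A=N$. Thus $[t,N_1]\subseteq N$, and so $[t,N]\subseteq N$.

(b) Use the notation of Lemma 5. Suppose that $x\in K\setminus M$ is homogeneous, and let $y\in I$ be homogeneous. If their degrees differ, Lemma 5 gives $y\in M$. Otherwise $\deg x\ge2$, and Lemma 5 for the pair $(t,x)$ shows that $[t,x]\notin M$. Since $[t,x]\in K$, Lemma 5 for the pair $([t,x],y)$ again gives $y\in M$. ∎

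**Proposition 7.** *If $L$ is Bloch–Kato and $I,J\subseteq L_{\ge2}$ are nonzero graded ideals, possibly equal, then $[I,J]\ne0$.*

*Proof.* Take a counterexample with $\dim L_1$ minimal. The proposition then holds in every proper standard subalgebra.

By Lemma 6(b), one of the two ideals, say $J$, has a hull $N\ne L$. By Lemma 6(a), $N$ is an ideal. Now $[I,N]$ and $J$ are commuting ideals of $N$ contained in $N_{\ge2}$. Minimality gives $[I,N]=0$.

Apply Lemma 6(b) to $I$ and $N$, with a hyperplane not containing $N_1$. It shows that $I$ too has a hull $P\ne L$, which is again an ideal. Since $[N,P]\subseteq N\cap P$, the ideals $[N,P]$ and $I$ commute and lie in $P_{\ge2}$. Minimality gives $[N,P]=0$.

Both $N$ and $P$ are standard and have nonzero elements of degree at least $2$. So we can choose $a,a'\in N_1$ and $b,b'\in P_1$ with $c=[a,a']\ne0$ and $[b,b']\ne0$. Put $x=a'+b'$. Then $[a,x]=c$, so $\langle a,x\rangle$ is a hull of $kc$, and its degree-two part is $kc$. Since $[b,c]=0$, Lemma 6(a) gives
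$$0\ne[b,b']=[b,x]\in kc.$$
Therefore $c\in P$, and so $c$ is central in $N$. Now $kc\subseteq N_{\ge2}$ is a nonzero ideal of $N$ that commutes with itself. This contradicts minimality. ∎

**Proof of Theorem 3.** A nonzero homogeneous central element $z$ of degree at least $2$ would contradict Proposition 7, with $I=J=kz$. Hence $Z\subseteq L_1$. Lemma 4 gives the cohomology bound and a decomposition $L=M\times Z$ with $M$ centerless. The subalgebra $M\cong L/Z$ is standard, hence Bloch–Kato.

Suppose that $I,J$ are nonzero commuting ideals of $M$. Replace each by the span of the lowest-degree components of its nonzero elements. These spans are again nonzero commuting ideals, so we may assume that $I$ and $J$ are graded. Then $[M,I]$ and $[M,J]$ are commuting graded ideals in $M_{\ge2}$. They are nonzero because $M$ is centerless, contradicting Proposition 7.

Thus $0\ne[I,J]\subseteq I\cap J$ for all nonzero ideals $I,J$ of $M$. ∎

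*Credit.* The pair $(M,A)$ in Lemma 5 comes from Blumer's HNN decomposition [1]. The derivation $\partial$ is a Fox derivative, and the map $w\mapsto wt$ occurs in the exact sequence of Kochloukova and Martínez-Pérez [6]. The elements $a,b,a'+b'$ are those used in [1] to exclude direct products of nonabelian algebras.

## 5. Surface Lie algebras

A *surface Lie algebra* is $\langle x_1,y_1,\dots,x_g,y_g\mid\sum_i[x_i,y_i]\rangle$, with $g\ge1$. Theorem D of [1], in the form given in its Section 4, asserts that these are the only non-free quadratic Lie algebras whose proper standard subalgebras are all free. This holds exactly when $k$ is algebraically closed.

Recall that $r\in\Lambda^2V$ is *nondegenerate* if its alternating matrix is invertible. Equivalently, $r\notin\Lambda^2H$ for every hyperplane $H\subset V$.

**Proposition 8.** *All proper standard subalgebras of a quadratic Lie algebra $L=F(V)/(R)$ are free if and only if every nonzero element of $R$ is nondegenerate.*

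*Proof.* If $R\cap\Lambda^2H\ne0$ for a hyperplane $H$, then $\langle H\rangle$ has a quadratic relation among its minimal generators, and is not free.

Conversely, let $V=H\oplus kt$ with $R\cap\Lambda^2H=0$. Then $R$ has a basis of elements $[t,a_i]-c_i$, with $c_i\in F(H)_2$ and the $a_i\in H$ linearly independent. Choose a derivation $\delta$ of $F(H)$ with $\delta a_i=c_i$. The identity on $V$ extends to a homomorphism $L\to F(H)\rtimes_\delta kt$. So $\langle H\rangle$ is free on $H$, and every subspace of $H$ also generates a free subalgebra. ∎

If $k$ is algebraically closed, every two-dimensional subspace of $\Lambda^2V$ contains a nonzero element of determinant zero. For $R\ne0$, the condition in Proposition 8 therefore says that $R$ is spanned by one nondegenerate element. Choosing a symplectic basis, this says exactly that $L$ is a surface Lie algebra.

If $k$ is not algebraically closed, choose a square matrix $(c_{ij})$ with no eigenvalue in $k$. The two relations $\sum_i[x_i,y_i]$ and $\sum_{i,j}c_{ij}[x_i,y_j]$ span a two-dimensional space $R$ whose nonzero elements are all nondegenerate. The resulting Lie algebra is neither free nor a surface Lie algebra, but all its proper standard subalgebras are free.
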